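# Oscillation of a Rotating Levitated Droplet: Fourth-Order Frequency Law from the Euler Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The surface tension of a levitated droplet is inferred from its oscillation frequency, which depends on the rotational speed Ω and the amplitude A. This dependence is derived here from the Euler equations, with no assumption on the shape or the internal flow beyond axial and equatorial symmetry. The terms in Ω⁴, Ω²A² and A⁴ are obtained. The last has a pole at Ω = 0, because rotation detunes the 1:3 resonance between the two-lobed and four-lobed modes. Resumming the resonance gives a frequency law that is uniform in the ratio of rotational speed to amplitude. The averaged aspect ratio and the condition for zero frequency shift are also obtained.

## I. Introduction

A droplet of radius $R$, density $\rho$ and surface tension $\gamma$ has the fundamental angular frequency $\omega_0=2\pi f_0=\sqrt{8\gamma/\rho R^3}$ [1]. Levitation experiments use this relation to measure $\gamma$. Real samples rotate and oscillate with finite amplitude, so corrections are needed.

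Each effect is known separately at lowest order. With $w=\Omega^2/\omega_0^2$, Busse found the relative shift $19w/21$ for infinitesimal oscillations [2]. Tsamopoulos and Brown found $-(34409/58800)A^2$ without rotation [3], in agreement with microgravity experiments for $A<0.3$ [4]. Third-order theory without rotation was revisited by Zrnić and Brenn [5]. Natarajan and Brown showed that the two-lobed and four-lobed modes of a nonrotating droplet are in cubic resonance [6].

The combined problem was simulated by Watanabe [7]. Kitahata *et al.* [8] treated it analytically by restricting the droplet to spheroids, and obtained

$$
\frac f{f_0}=1+\frac{19}{21}w-\frac{379}{784}A^2+\mathcal O(w^2,wA^2,A^4). \tag{1}
$$

The amplitude coefficient in Eq. (1) differs from the hydrodynamic one, and no term couples rotation to amplitude. I am not aware of a derivation of any of the three remainder terms from the Euler equations.

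In the present work these three terms are calculated, and a law valid through the resonance is derived. The results are Eqs. (13) and (16). The method is to expand about Dirichlet's spheroidal flow [9] and to apply the averaged variational principle [6,10]. A related change of coordinates has been used for tidally deformed stars [11]. As in Refs. [3,5,8], the results are coefficients of a perturbation series whose convergence is not addressed.

## II. Model

Three assumptions are made:

1. The liquid is incompressible and inviscid, and surface tension is the only force.
2. The motion is symmetric about the rotation axis and the equatorial plane.
3. Each particle has the specific angular momentum $j$ that it has in the rigidly rotating equilibrium.

Periodic motions whose meridional displacement is even in time are sought. As in Ref. [8], $\Omega$ is the total angular momentum divided by the moment of inertia of the sphere, and $RA$ is the first-harmonic amplitude of the polar radius.

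The units are $R=\rho=\gamma=1$, so $\omega_0^2=8$. It is convenient to use $u=\Omega^2/12=2w/3$. Below, $\langle\cdot\rangle$ is the average over the unit sphere and $\int$ is the volume integral divided by $4\pi$. A bar denotes the time average and a tilde the oscillating part.

In cylindrical coordinates $(s,z)$, the Euler equations and the free-surface conditions follow from

$$
L=10\left[\int\Big(\frac{\dot s^2+\dot z^2}{2}-\frac{j^2}{2s^2}\Big)-\frac{\text{area}}{4\pi}\right] \tag{2}
$$

under volume-preserving variations of the particle positions.

Let $s=bS$ and $z=aZ$, with $a=1+\xi$ and $b=a^{-1/2}$. In the stretched coordinates $(S,Z)$, with spherical radius $r$ and $\mu=Z/r$, the surface is written as

$$
r^3=1+3g,\qquad g=\eta P_4(\mu)+yP_6(\mu)+\cdots .
$$

The volume is conserved exactly, and $a$ is defined by the absence of $P_2$ from $g$. A particle has a label $(S_0,Z_0)$ in the unit ball and a displacement $\boldsymbol\zeta$ from that label. The model of Ref. [8] is the restriction $\boldsymbol\zeta=0$.

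The equilibrium is a spheroid up to $\mathcal O(u^2)$, so $j=\Omega S_0^2[1+\mathcal O(u^2)]$. The correction changes $L$ only at order $u^3$, which is not needed.

Put $\sigma=1-\mu^2$. Dropping a total time derivative, and using $S_0^4/S^2=2S_0^2-S^2+(S^2-S_0^2)^2/S^2$, one finds

$$
\begin{aligned}
L={}&5\int(a^2\dot\zeta_Z^2+b^2\dot\zeta_S^2)-5a\ddot a\Big(\tfrac1{15}+\langle\mu^2g^2\rangle\Big)-5b\ddot b\Big(\tfrac2{15}+\langle\sigma g^2\rangle\Big)\\
&-60ua\Big(\tfrac2{15}-\langle\sigma g^2\rangle+4\int\zeta_S^2\Big)-10\,\frac{\text{area}}{4\pi}.
\end{aligned} \tag{3}
$$

Terms of order $\zeta^3$ are omitted inside the three large parentheses.

To first order, $\boldsymbol\zeta$ is a potential field fixed by $g$ plus a divergence-free field tangent to the sphere. Its part of polynomial degree three is

$$
\eta\,\nabla(r^4P_4/4)+v\,\mathbf t,\qquad \mathbf t=\big(-\tfrac12S(1-S^2-3Z^2),\ Z(1-2S^2-Z^2)\big).
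$$

For this part,

$$
\int|\boldsymbol\zeta|^2=\frac{\eta^2}{36}+\frac{2v^2}{135},\qquad \int\zeta_S^2=\frac{\eta^2}{180}+\frac{2(v-\eta)^2}{315}. \tag{4}
$$

Assign weight 1 to $\xi$ and $u$, weight 2 to $\eta$ and $\bar v$, and weight 3 to $y$ and $\tilde v$. Appendix A shows that no other variable enters $L$ through weight 6.

The vortical variable $v$ can be eliminated. Its mean occurs only in $-\frac{32}{21}ua(v-\eta)^2$, which gives $\bar v=\bar\eta$ to the required order. The mean radial displacement is then independent of $Z$, as the Taylor–Proudman theorem requires. The oscillating part occurs in

$$
\tfrac2{27}\dot v^2+\tfrac4{21}\dot v\,(\xi\dot\eta-16uI),\qquad \dot I=\tilde\eta,\quad \bar I=0,
$$

and its elimination leaves $-\frac6{49}(\xi\dot\eta-16uI)^2$.

Finally, define $x$ by $dx=[(2+a^{-3})/3]^{1/2}da$, so that

$$
\xi=x+\tfrac14x^2-\tfrac16x^3+\tfrac1{48}x^4+\tfrac7{80}x^5+\cdots .
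$$

With the area from Appendix A, the Lagrangian through weight 6 is

$$
\begin{aligned}
L={}&\tfrac12\dot x^2-V-8u\xi-U\eta-\tfrac{3600}{1001}x^3y\\
&+\tfrac5{36}\big(1+\tfrac57x+\tfrac{33}{28}x^2\big)\dot\eta^2-\big(10-\tfrac{1000}{231}x+\tfrac{1574}{429}x^2\big)\eta^2\\
&-\tfrac5{693}\big(20\ddot x+87x\ddot x+\tfrac{77}2\dot x^2\big)\eta^2\\
&+u(1+x)\big(\tfrac{452}{231}\eta^2-\tfrac{32}{21}\tilde\eta^2\big)-\tfrac6{49}(x\dot\eta-16uI)^2\\
&+\tfrac5{78}(\dot y^2-240y^2)-\tfrac{50}{143}(\ddot x+80x+8u)\eta y+\tfrac{135}{4004}\eta\dot\eta^2+\tfrac{480}{143}\eta^3,
\end{aligned} \tag{5}
$$

where

$$
V=4x^2-\tfrac{62}{21}x^3+\tfrac{37}{84}x^4+\tfrac{313}{231}x^5-\tfrac{1093}{910}x^6,\qquad U=\tfrac{36}7x^2-\tfrac{54}{11}x^3+\tfrac{177}{572}x^4 .
$$

Equation (5) has only three degrees of freedom, but it is equivalent to the Euler equations at this order.

## III. Analysis

The equilibrium of Eq. (5) is $x_e=-u+\frac{45}{28}u^2$, $\eta_e=-\frac9{35}u^2$. About it, $x$ and $\eta$ are coupled by the term $\frac{72}7ux\eta$. Eliminating $\eta$ gives the linear frequency

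$$
\begin{aligned}
\omega_e^2&=V''(x_e)+8u\xi''(x_e)+\tfrac{72}7\eta_e-\tfrac9{160}\big(\tfrac{72}7u\big)^2\\
&=8+\tfrac{152}7u-\tfrac{5826}{245}u^2+\mathcal O(u^3).
\end{aligned} \tag{6}
$$

For finite amplitude, all variables are expanded in $\cos k\theta$, with $\theta=\omega t$. The Rayleigh frequencies are $\omega_n^2=n(n-1)(n+2)$, so $\omega_4=3\omega_0$. The modes $n=6$ and $8$ resonate with no harmonic of $\omega_0$.

Two Fourier coefficients are therefore retained: $X$, the coefficient of $\cos\theta$ in $x$, and $B$, that of $\cos3\theta$ in $\eta$. All others are eliminated by making $\bar L$ stationary. Up to a constant, this leaves

$$
G=\tfrac14(\omega^2-\omega_e^2)[1+\mathcal O(u^2)]X^2+\ell_4X^4+\ell_6X^6+dB^2+cX^3B+pX^2B^2+qB^4+\cdots . \tag{7}
$$

Periodic motions are the stationary points of $G$.

The coefficients are calculated in Appendices B and C. At $\omega=\omega_e$,

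$$
\begin{aligned}
\ell_4&=\tfrac{34409}{29400}+\tfrac{2098519}{1029000}u+\mathcal O(u^2),\\
c&=-\tfrac{15}{154}-2.20337\,u+\mathcal O(u^2),\\
d&=\tfrac{620}{77}u-8.82623\,u^2+\mathcal O(u^3).
\end{aligned} \tag{8}
$$

At $u=0$ and $\omega^2=8$,

$$
\ell_6=-0.562813,\quad p=5.55238,\quad q=6.99258,\quad \ell_4'\equiv\frac{\partial\ell_4}{\partial\omega^2}=0.048927,\quad \frac{\partial d}{\partial\omega^2}=\frac58 . \tag{9}
$$

The decimals in Eqs. (8) and (9) are rounded values of rational numbers. Since $B$ has weight 2, Eq. (5) determines every term listed except $q$, which is found separately.

Consider first small amplitude at fixed $u>0$. Then $B=-cX^3/2d+\cdots$, and $\partial G/\partial X=0$ gives

$$
\omega^2=\omega_e^2-8\ell_4X^2+\Big(64\ell_4\ell_4'-12\ell_6+\frac{3c^2}{d}\Big)X^4+\cdots . \tag{10}
$$

The polar radius is $a[1+3g(1)]^{1/3}$. Its first harmonic is

$$
A=\big(1+\tfrac{11}{140}u\big)X+\chi X^3+\cdots,\qquad \chi=-0.253711 . \tag{11}
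$$

Write $f/f_0=F_0+F_1A^2+F_2A^4+\mathcal O(A^6)$. Equations (10) and (11) give $F_0=\omega_e/\omega_0$ and

$$
\begin{aligned}
F_1&=-\frac{\ell_4}{2F_0}\Big(1-\frac{11u}{70}\Big)+\mathcal O(u^2),\\
F_2&=\frac{3c^2}{16F_0d}\Big(1-\frac{11u}{35}\Big)+\Big(4\ell_4\ell_4'-\frac34\ell_6-\frac{\ell_4^2}8+\ell_4\chi\Big)+\mathcal O(u).
\end{aligned} \tag{12}
$$

The two parts of $F_2$ are $135/(611072u)+0.009868$ and $0.183000$. Substituting $u=2w/3$ gives the first main result:

$$
\boxed{\begin{aligned}
F_0&=1+\frac{19}{21}w-\frac{337}{315}w^2+\mathcal O(w^3),\\
F_1&=-\frac{34409}{58800}-\frac{15269}{171500}w+\mathcal O(w^2),\\
F_2&=\frac{405}{1222144\,w}+0.19287+\mathcal O(w).
\end{aligned}} \tag{13}
$$

Because of the pole, the frequency has no double power series in $w$ and $A^2$. In particular, a remainder of the form in Eq. (1) cannot hold for the Euler equations.

Next, let $w$ and $A^2$ be small with arbitrary ratio, and put $B=\beta X$ and $\nu=f/f_0-1$. At leading order, $X=A$ and $d=10(\nu-85w/231)$. The two stationarity conditions are then

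$$
\begin{aligned}
\nu&=\tfrac{19}{21}w+A^2\Big(-\frac{\ell_4}2+\frac{45\beta}{1232}-\frac{p\beta^2}4\Big),\\
\nu&=\tfrac{85}{231}w+A^2\Big(-\frac p{10}+\frac3{616\beta}-\frac{q\beta^2}5\Big).
\end{aligned} \tag{14}
$$

Subtracting them gives

$$
0.01042\,\beta^3+\frac{45}{1232}\beta^2+\Big(\frac{124}{231}\frac w{A^2}-0.02995\Big)\beta-\frac3{616}=0 . \tag{15}
$$

The coefficients change sign exactly once, whatever the value of $w/A^2$. By Descartes' rule there is one positive root, and it is simple. It behaves as $9A^2/(992w)$ for $A\to0$, so it continues the linear two-lobed mode.

To include the next order, put $\tau=w+A^2$ and $\delta=A^2/\tau\in[0,1]$. Eliminate $\nu$ from the full equation $\partial G/\partial B=0$ and divide by $X\tau$. Up to a constant factor, the result is $\delta$ times Eq. (15), plus a power series in $\tau$ that starts at first order. The root is simple on the whole closed interval, including $\delta=0$. Hence

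$$
\nu=\tau\Phi_1(\delta)+\tau^2\Phi_2(\delta)+\mathcal O(\tau^3),
$$

with $\Phi_1$ and $\Phi_2$ smooth on $[0,1]$.

Equation (14) gives $\Phi_1$. The quadratic Taylor polynomial of $\Phi_2$ at $\delta=0$, multiplied by $\tau^2$, is a quadratic form in $w$ and $A^2$. This form is fixed by Eq. (13), and the Taylor remainder is $\mathcal O(\tau^2\delta^3)$. The second main result follows:

$$
\boxed{\begin{aligned}
\frac f{f_0}={}&1+\frac{19}{21}w-\Big(\frac{34409}{58800}-\frac{45}{1232}\beta+1.3881\,\beta^2\Big)A^2\\
&-\frac{337}{315}w^2-\frac{15269}{171500}wA^2+0.19287A^4+\mathcal O\Big(w^3+\frac{A^6}{w+A^2}\Big).
\end{aligned}} \tag{16}
$$

Here $\beta$ is the positive root of Eq. (15). Equation (16) is complete at second order for every ratio $w/A^2$, and at fourth order when $A^2\ll w$.

The mean shape follows from the constant Fourier terms in Appendices B and C. To second order, the mean polar and equatorial radii are

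$$
1-u+\tfrac{11}{20}A^2+\tfrac{21}{16}B^2\qquad\text{and}\qquad 1+\tfrac12u-\tfrac15A^2-\tfrac{69}{256}B^2 .
$$

The averaged aspect ratio, equatorial over polar, is therefore

$$
\mathrm{Ar}=1+w-\Big(\frac34+\frac{405}{256}\beta^2\Big)A^2+\mathcal O(\tau^2). \tag{17}
$$

## IV. Consistency Checks

No simulation was performed. The coefficients were checked against known limits and by alternative expansions.

The term $19w/21$ agrees with Ref. [2], and $F_1(0)$ agrees with Ref. [3]. The four-lobed frequency coefficient $-q/5=-1.39852$ also agrees with Ref. [3].

The couplings $c$ and $p$ were recalculated at $u=0$ with the expansion about the sphere given in Appendix C. The cubic, quartic surface and quartic kinetic terms contribute, respectively,

$$
c=2.37941-2.89610+0.41929,\qquad p=15.82362-11.58575+1.31451 .
$$

Both sums agree with Eqs. (8) and (9).

The Euler–Lagrange equations of Eq. (5) were also solved directly through fifth order, with $u=0$ and $B$ held at zero. The $X^4$ coefficient of $\omega^2$ is $10.41855$, which equals $64\ell_4\ell_4'-12\ell_6$.

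Finally, the terms linear in $u$ in $\ell_4$ and $c$ were recalculated by harmonic balance about the displaced equilibrium, with the same results.

## V. Comparison with Earlier Predictions

The amplitude coefficient in Eq. (1) differs from $F_1(0)$ for two reasons. The harmonic balance of Ref. [8] omits the feedback of the second harmonic, and including it changes $379/784$ to $1007/2352$. The departure from a spheroid adds $1539/9800$, and the sum is $34409/58800$.

The mixed coefficient $-15269/171500\simeq-0.0890$ depends on the vortical flow. Taking the mean displacement to be irrotational ($\bar v=0$) would give $-0.0806$.

The limits of small amplitude and slow rotation do not commute on this family of motions. If $A\to0$ first, the coefficient of $A^2$ tends to $-0.585$. If $w\to0$ first, Eq. (15) gives $\beta\simeq0.80$ and the coefficient is $-1.45$. The motion is then a mixture of the two resonant modes. The condition $w\gg0.056A^2$, under which rotation dominates the linear coefficient of Eq. (15), keeps the motion nearly two-lobed.

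Reference [8] compared two lines in the $(A,\Omega)$ plane with experiment. Their slopes $\Omega/(\omega_0A)$ at the origin are:

| Condition | Formulas of Ref. [8] | Eqs. (15)–(17) |
|---|---|---|
| $f=f_0$ | 0.731 | 0.804 |
| $\mathrm{Ar}=1$ | 1.009 | 0.866 |

On both lines $\beta<0.016$, so the resonance has little effect there.

The fourth-order terms matter more in that region. For $A=0.3$ and $\Omega/\omega_0=0.25$, Eq. (1) gives $\nu=0.0130$. Adding the shifts of Refs. [2,3] gives $0.0039$, whereas Eq. (16) gives $0.0008$. These differences change the inferred surface tension by about 2.5% and 0.6%.

## VI. Summary

The frequency of a rotating, oscillating droplet was derived from the Euler equations through fourth order in rotational speed and amplitude, including the first term that couples them. The $A^4$ coefficient was found to be singular at zero rotation. The singularity was resolved by a cubic equation with a unique positive root, which also determines the averaged aspect ratio. Viscosity, charge, the levitating field and nonaxisymmetric disturbances were not included.

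## Appendix A: Expansion of the Lagrangian

Let $W=(a\sigma+\mu^2/a^2)^{1/2}$, let a prime denote $\partial_\mu$, and let $\Delta$ be the Laplacian on the sphere. The exact area is

$$
\frac{\text{area}}{4\pi}=\Big\langle r^2\Big[W^2-2\sigma WW'\frac{r'}r+\sigma\Big(\frac\sigma{a^2}+a\mu^2\Big)\frac{r'^2}{r^2}\Big]^{1/2}\Big\rangle .
$$

Expanding in $r'$ and integrating the linear term by parts gives, with $H=W+\frac12\Delta W$,

$$
\frac{\text{area}}{4\pi}=\langle W\rangle+\langle(2g-g^2)H\rangle+\Big\langle\frac{\sigma g'^2}{2aW^3}\Big\rangle+\mathcal O(g^3). \tag{A1}
$$

The binomial series of $W=a^{1/2}[1-(1-a^{-3})\mu^2]^{1/2}$ yields

$$
\begin{aligned}
\langle W\rangle&=1+\tfrac25\xi^2-\tfrac{52}{105}\xi^3+\tfrac{11}{21}\xi^4-\tfrac{608}{1155}\xi^5+\tfrac{372}{715}\xi^6+\cdots,\\
\langle P_4W\rangle&=-\tfrac1{35}\xi^2+\tfrac{16}{385}\xi^3-\tfrac{122}{3003}\xi^4+\cdots,\qquad \langle P_6W\rangle=-\tfrac9{1001}\xi^3+\cdots,\\
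H&=1+2P_2\xi+\big(\tfrac25-\tfrac{12}7P_2+\tfrac{81}{35}P_4\big)\xi^2+\cdots,\\
1/(aW^3)&=1+(3P_2-1)\xi+\big(1-\tfrac{27}7P_2+\tfrac{27}7P_4\big)\xi^2+\cdots .
\end{aligned}
$$

Thus $V=10(\langle W\rangle-1)$ and $U=-180\langle P_4W\rangle$, and the coefficient of $y$ in the potential is $-400\langle P_6W\rangle$.

With $\Lambda_l=l(l+1)$, the required averages are

$$
\langle P_2P_4^2\rangle=\tfrac{20}{693},\qquad\langle P_4^3\rangle=\tfrac{18}{1001},\qquad\langle P_2P_4P_6\rangle=\tfrac5{143},
$$

$$
\langle P_l\nabla P_m\cdot\nabla P_n\rangle=\tfrac12(\Lambda_m+\Lambda_n-\Lambda_l)\langle P_lP_mP_n\rangle .
$$

Ten times the quadratic part of Eq. (A1) is then

$$
\big(10-\tfrac{1000}{231}\xi+\tfrac{4756}{1001}\xi^2\big)\eta^2+\tfrac{4000}{143}\xi\eta y+\tfrac{400}{13}y^2 .
$$

The moments in Eq. (3) are, to the required order,

$$
\langle\mu^2g^2\rangle=\tfrac{39}{693}\eta^2+\tfrac{20}{429}\eta y,\qquad \langle\sigma g^2\rangle=\tfrac{38}{693}\eta^2-\tfrac{20}{429}\eta y .
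$$

These expressions and Eq. (4) give Eq. (5), apart from its last two terms, which come from Eq. (C2).

The truncation rests on four observations.

(a) The only term linear in $\boldsymbol\zeta$ is the surface term $2\langle gH\rangle$. The $P_n$ component of $H$ is $\mathcal O(\xi^{n/2})$.

(b) The forms $\int\zeta_S^2$ and $\int\zeta_Z^2$ do not couple the two cubic fields to the remaining fields. For $n\ge6$, the Cartesian components of $\nabla(r^nP_n)$ are orthogonal to all cubic polynomials. The tangent part in the Helmholtz decomposition of $\zeta_S\mathbf e_S$ or $\zeta_Z\mathbf e_Z$, for a cubic field, is again cubic. By symmetry it is a multiple of $\mathbf t$, so it is orthogonal to the remaining tangent fields.

(c) The mean tangent displacement can be taken to act first, as a constant relabeling of particles. It then appears only in the centrifugal term, and its equation has an overall factor $u$. After division by $u$, the leading operator is that of $\int\zeta_S^2$. This form is positive definite on tangent polynomial fields, because a divergence-free tangent field with $\zeta_S=0$ vanishes. The elimination is therefore regular at $u=0$.

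(d) The integral $\int|\dot{\boldsymbol\zeta}|^2$ splits orthogonally into potential and tangent parts. The tangent velocity is $\dot v\,\mathbf t$ plus terms of weight at least 4. Hence the only cubic kinetic term of weight 6 is that of the potential flow.

It follows that all other shape variables and oscillating tangent variables have weight at least 4, and contribute to $L$ at weight 8. The other mean tangent variables have weight at least 3 and carry a factor $u$, so they contribute at weight 7.

## Appendix B: Harmonic Balance

Set $u=0$ and $\omega^2=8$. A force $h\cos k\theta$ on mode $n$ produces the response $h/D$, where

$$
D=\frac{10(\omega_n^2-k^2\omega^2)}{n(2n+1)} .
$$

It adds $h^2/4D$ to $G$, or $h^2/2D$ if $k=0$. The forces are the Euler–Lagrange derivatives of the nonlinear terms in Eq. (5). In the table, a subscript is the harmonic $k$, and a prime marks terms proportional to $B$.

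| Order | Coefficient | Force | Response |
|---|---|---|---|
| $X^2$ | $x_0$ | $31/7$ | $31/56$ |
| $X^2$ | $x_2$ | $31/7$ | $-31/168$ |
| $X^2$ | $\eta_0$ | $-18/7$ | $-9/70$ |
| $X^2$ | $\eta_2$ | $-18/7$ | $-81/350$ |
| $XB$ | $x_2'$ | $-36/7$ | $3/14$ |
| $XB$ | $x_4'$ | $-36/7$ | $3/70$ |
| $XB$ | $\eta_2'$ | $7100/693$ | $71/77$ |
| $XB$ | $\eta_4'$ | $10400/693$ | $-520/539$ |
| $XB$ | $y_2'$ | $-1800/143$ | $-135/286$ |
| $XB$ | $y_4'$ | $-1800/143$ | $-135/154$ |
| $X^3$ | $x_3$ | $-\frac{37}{84}+\frac{62}7x_2-\frac{36}7\eta_2$ | $3251/235200$ |
| $X^3$ | $\eta_1$ | $\frac{81}{22}-\frac{36}7(2x_0+x_2)+\frac{7600\eta_0+4900\eta_2}{693}$ | $-3987/17248$ |
| $X^3$ | $y_1$ | $-\frac{2700}{1001}-\frac{1800}{143}(2\eta_0+\eta_2)$ | $1296/11165$ |
| $X^3$ | $y_3$ | $-\frac{900}{1001}-\frac{1800}{143}\eta_2$ | $36/385$ |

At order $B^2$, the mean forces on $x$ and $\eta$ are $1325/231$ and $6255/1001$. At order $X^2B$, only $\eta_1'$ is needed:

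$$
\begin{aligned}
\eta_1'=\tfrac9{160}\Big[&-\tfrac{36}7x_2'+\tfrac{4900}{693}\eta_2'+\tfrac{7850}{693}x_2+\tfrac{1710}{143}\eta_2-\tfrac{1800}{143}y_2'\\
&+2\big(\tfrac{97}{392}-\tfrac{787}{858}+\tfrac{1255}{693}\big)\Big]=0.494100 .
\end{aligned}
$$

Adding the direct quartic averages to the contributions of the responses gives

$$
\begin{aligned}
\ell_4&=-\tfrac{37}{224}+\tfrac{31}{28}(2x_0+x_2)-\tfrac9{14}(2\eta_0+\eta_2)=\tfrac{34409}{29400},\\
\ell_4'&=x_2^2+\tfrac5{18}\eta_2^2,\\
c&=\tfrac{27}{44}-\tfrac{18}7x_2+\tfrac{3550}{693}\eta_2=-\tfrac{15}{154},\\
p&=\tfrac{291}{392}+\tfrac{485}{693}-\tfrac{787}{858}+\tfrac{1325}{231}x_0+\tfrac{6255}{1001}\eta_0+\sum_{XB}\frac{h^2}{4D}=5.55238 .
\end{aligned}
$$

For $\ell_6$, insert the first- and second-order solution in $\bar L$ and collect the terms in $X^6$. The terms from $V$, from $U\eta$, of degree two in $\eta$, and of degree three in $\eta$ are, respectively,

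$$
\begin{aligned}
\tfrac{1093}{2912}-\tfrac{48515}{44352}+\tfrac{4805}{16464}&=-0.426670,\\
\tfrac9{350}\big(\tfrac{531}{416}-\tfrac{35991}{1232}+\tfrac{39401}{10976}\big)&=-0.626073,\\
\big(\tfrac9{350}\big)^2\big(\tfrac{82925}{539}+\tfrac{2619}{98}-\tfrac{13379}{66}+\tfrac{176485}{693}\big)&=0.153755,\\
-\big(\tfrac9{350}\big)^3\tfrac{2679900}{1001}&=-0.045521 .
\end{aligned}
$$

The four responses of order $X^3$ add $0.381697$, and the total is $\ell_6$. By stationarity, higher responses do not contribute.

In Eq. (11),

$$
\chi=\tfrac14(2x_0+x_2)-\tfrac18+\tfrac12(2\eta_0+\eta_2)+\eta_1+y_1 .
$$

The linear factor there is the sum of $\xi'(x_e)=1-u/2$ and the response $81u/140$ of $\eta$ to the coupling $\frac{72}7ux\eta$.

**First order in rotation.** Because $\bar L$ is stationary in the eliminated variables, $dG/du$ along $\omega=\omega_e(u)$ is the time average of

$$
\mathcal R=\partial_uL-\partial_xL+\tfrac{19}7T
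$$

on the solution for $u=0$. Here $T$ is the part of $L$ proportional to $\omega^2$. The term $\partial_xL$ has zero mean and is included to cancel the term linear in $x$. The contributing terms are:

| Term of $\mathcal R$ | Mean at order $X^4$ | Mean at order $X^3B$ |
|---|---|---|
| $\frac{19}{14}\dot x^2-\frac{76}7x^2$ | $\frac{114}7x_2^2-\frac{76}7x_0^2$ | $\frac{228}7x_2x_2'$ |
| $\frac{65}{21}x^3+\frac{3053}{462}x^4$ | $\frac{65}{28}(2x_0+x_2)+\frac{3053}{1232}$ | $\frac{65}{28}x_2'$ |
| $\frac{72}7x\eta$ | $\frac{36}7(2x_0\eta_0+x_2\eta_2+\eta_1)$ | $\frac{36}7(\eta_1'+x_2\eta_2'+x_2'\eta_2+x_3)$ |
| $-\frac{162}{11}x^2\eta$ | $-\frac{81}{22}(2\eta_0+\eta_2)$ | $-\frac{81}{22}(\eta_2'+2x_2)$ |
| $\frac{177}{143}x^3\eta+\frac{10800}{1001}x^2y$ | $0$ | $\frac{177}{1144}+\frac{2700}{1001}y_2'$ |
| $\frac5{18}\dot\eta^2-\frac{300}{77}\eta^2+\frac{32}{21}\bar\eta^2$ | $\frac{1730}{693}\eta_2^2-\frac{548}{231}\eta_0^2$ | $\frac{3460}{693}\eta_2\eta_2'$ |
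| $\frac{3600}{143}\eta y$ | $0$ | $\frac{1800}{143}(\eta_2y_2'+y_3)$ |
| $\frac{659}{3528}x\dot\eta^2+\frac{23336}{3003}x\eta^2$ | $0$ | $\frac{\eta_2}2\big(\frac{1318}{147}+\frac{23336}{3003}\big)$ |
| $\frac{1145}{4851}\ddot x\eta^2+\frac{192}{49}x\dot\eta I$ | $0$ | $-\frac{\eta_2}2\big(\frac{9160}{4851}+\frac{208}{49}\big)$ |

The two columns sum to $2098519/1029000$ and $-2.20337$, which are the slopes of $\ell_4$ and $c$ in Eq. (8).

**Detuning.** For a third harmonic of $\eta$ about the equilibrium, $I=-\dot\eta/9\omega^2$. The terms of Eq. (5) quadratic in this harmonic are $M\dot\eta^2-K\eta^2$, where

$$
\begin{aligned}
M&=\tfrac5{36}-\tfrac{25}{252}u+\big(\tfrac{95}{294}-\tfrac{243}{28028}-\tfrac2{27}\big)u^2,\\
K&=10+\tfrac{300}{77}u+\big(-\tfrac{3750}{539}+\tfrac{1574}{429}+\tfrac{100}{231}+\tfrac{2592}{1001}\big)u^2 .
\end{aligned}
$$

This harmonic also exerts the forces $\frac{72}7uB$ on $x$ and $\frac{3600}{143}uB$ on $y$. Therefore

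$$
d=\tfrac12(9\omega^2M-K)+\big(-\tfrac{81}{196}+\tfrac{81000}{11011}\big)u^2 .
$$

Setting $\omega=\omega_e$ gives the value in Eq. (8).

## Appendix C: Self-Interaction of the Four-Lobed Mode

At $u=0$ and $\omega^2=8$, the quadratic part of $G$ vanishes, so its quartic part is unchanged by a near-identity change of amplitudes. One may therefore set $a=1$ and allow $P_2$ in $g$. Then

$$
\frac{\text{area}}{4\pi}=1+\Big\langle-g^2+\tfrac43g^3-\tfrac73g^4+\tfrac12(1-4g+14g^2)|\nabla g|^2-\tfrac18|\nabla g|^4\Big\rangle+\cdots .
$$

The kinetic energy divided by $4\pi$ is $\frac12\langle\dot g\,\mathcal D^{-1}\dot g\rangle$. Here $\langle\psi\mathcal D\psi\rangle=\int|\nabla\phi|^2$ for the harmonic function $\phi$ with surface values $\psi$.

Let $NP_n=nP_n$, and let $\varrho=\ln r$ on the surface. Hadamard's formula for the variation at fixed $\psi$ is

$$
\delta\langle\psi\mathcal D\psi\rangle=\big\langle e^\varrho\,\delta\varrho\,\big[|\nabla\psi|^2-(1+|\nabla\varrho|^2)(r\phi_r)^2\big]\big\rangle .
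$$

Inserting $r\phi_r=N\psi+\varrho N^2\psi-N(\varrho N\psi)+\cdots$ and integrating gives

$$
\langle\psi\mathcal D\psi\rangle=\big\langle\psi N\psi+(g-g^2)\big[|\nabla\psi|^2-(N\psi)^2\big]-g^2(N\psi)(N^2\psi)+(gN\psi)N(gN\psi)\big\rangle+\mathcal O(g^3). \tag{C1}
$$

The cubic Lagrangian is therefore

$$
10\Big\langle-\tfrac12g\big(|\nabla N^{-1}\dot g|^2-\dot g^2\big)-\tfrac43g^3+2g|\nabla g|^2\Big\rangle . \tag{C2}
$$

Now take $g=BP_4\cos3\theta$ and write $P_4^2=\sum b_lP_l$, where

$$
(b_0,b_2,b_4,b_6,b_8)=\big(\tfrac19,\tfrac{100}{693},\tfrac{162}{1001},\tfrac{20}{99},\tfrac{490}{1287}\big).
$$

Put $Q_l=b_l^2/(2l+1)$ and $Q=\sum Q_l=529/17017$. The direct quartic kinetic and surface contributions to $q$ are

$$
45\Big[\tfrac{41}{12}Q-\sum lQ_l\Big(1-\frac{(l-7)^2}{64}\Big)\Big]=0.244915,
$$

$$
-\tfrac{15}4\Big[\tfrac{133}3Q-\tfrac18\sum Q_l\big(20-\tfrac12\Lambda_l\big)^2\Big]=-1.128063 .
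$$

By Eq. (C2), the force on mode $l\ge2$ is $10b_lB^2(\varphi_0+\varphi_2\cos6\theta)/(2l+1)$, with

$$
\varphi_0=\tfrac{27}2+\tfrac{17}{16}\Lambda_l,\qquad\varphi_2=\tfrac{171}2-9l-\tfrac1{16}\Lambda_l .
$$

Each mode adds

$$
5lQ_l\Big[\frac{\varphi_0^2}{\omega_l^2}+\frac{\varphi_2^2}{2(\omega_l^2-288)}\Big].
$$

For $l=2,4,6,8$ these terms are $1.721230$, $0.662512$, $0.507837$ and $4.984148$. The total is $q=6.99258$.

The mean response of mode $l$ is $b_l\varphi_0B^2/[(l-1)(l+2)]$. Evaluating $r=1+g-g^2+\cdots$ at $\mu=1$ and $\mu=0$ gives the terms $\frac{21}{16}B^2$ and $-\frac{69}{256}B^2$ used in Eq. (17).
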